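# Black hole entropy as a functional of the $SU(2)$ horizon connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(2)$ Chern-Simons theory of an isolated horizon gives the entropy as a function of the area $a_H$. We extend the count to states in which the Wilson loops of the horizon connection also take prescribed values. For a smooth connection, the entropy is the integral of an explicit concave function of the norm of the curvature. The known formula, including its correction $-\frac32\log a_H$, is the entropy of the flat connection alone. At the level fixed by the classical boundary condition, the states that reproduce the classical horizon connection have no entropy proportional to the area. At much lower levels, the entropy lost by curving the connection is the two-dimensional Yang-Mills action. At levels of order $\sqrt{a_H}$, the Wilson loops follow the Yang-Mills measure.

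---

A black hole in equilibrium has very few classical parameters, yet it carries the enormous entropy $a_H/4\ell_p^2$, where $a_H$ is the horizon area and $\ell_p$ is the Planck length [1]. A microscopic explanation has two tasks. It must produce the right number of quantum states. It must also show that these states, at macroscopic resolution, look like the black hole one started from.

Loop quantum gravity approaches the first task through isolated horizons [2]. Engle, Noui and Perez showed that a spherical isolated horizon carries an $SU(2)$ Chern-Simons (CS) theory, with punctures where spin network edges end on it [3,4]. Counting its states gives [3,5,6]

$$
S=\frac{\beta_0}{\beta}\frac{a_H}{4\ell_p^2}-\frac32\log a_H+O(1),\tag{1}
$$

where $\beta$ is the Immirzi parameter and $\beta_0=0.274067\ldots$ The count has since been extended to finite CS level [7], distortion [8] and rotation [9]. These calculations prescribe the area, and sometimes a total spin. The classical boundary condition, however, prescribes a whole field on the horizon.

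This letter takes up the second task. We count the states whose Wilson loops, which need not commute, are close to those of a given classical connection. The entropy becomes a local functional of that connection, and (1) is its maximum. The result also identifies the macroscopic configuration that (1) describes. It is the flat connection, which does not satisfy the classical boundary condition.

We take $\beta>0$ and measure areas in units of $8\pi\beta\ell_p^2$. The horizon then has area $a=a_H/(8\pi\beta\ell_p^2)$, and a puncture of spin $j$ contributes $a_j=\sqrt{j(j+1)}$. Let $V_k(j_1,\dots,j_n)$ be the level $k$ Hilbert space of the sphere with punctures of spins $j_p\le k/2$. We use three standard properties of these spaces [10].

First, $\dim V_k$ is the number of *fusion paths* $0=h_0,h_1,\dots,h_n=0$. Their steps $m_p=h_p-h_{p-1}$ lie in $\{-j_p,\dots,j_p\}$ and obey $|h_{p-1}-j_p|\le h_p\le k-h_{p-1}-j_p$. This number is given by the Verlinde formula

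$$
\dim V_k=\sum_{l}S_{0l}^2\prod_p\frac{S_{j_pl}}{S_{0l}},\qquad
S_{jl}=\sqrt{\frac{2}{k+2}}\,\sin\big((2j+1)\vartheta_l\big),\qquad
\vartheta_l=\frac{\pi(2l+1)}{k+2},\tag{2}
$$

with $l=0,\frac12,\dots,\frac k2$.

Second, a simple closed curve $\gamma$ avoiding the punctures defines a self-adjoint Wilson loop $W_\gamma$. Cutting along $\gamma$ gives an orthogonal decomposition $V_k=\bigoplus_J V_k(\text{inside},J)\otimes V_k(\text{outside},J)$, with $W_\gamma=2\cos\vartheta_J$ on the $J$th summand. Curves on either side of $\gamma$ act on the corresponding factor.

Third, the operators $-W_\gamma$ represent the Kauffman bracket skein algebra at the parameter $-e^{i\pi/(2k+4)}$. At the parameter $-1$ this is the algebra of classical trace functions [11]. Hence every polynomial in the $W_\gamma$ is a finite combination of products over *disjoint* curves. As $k\to\infty$, the coefficients tend to those of the corresponding identity between classical traces.

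To speak of a connection we must say where the punctures are. Let $\mu$ be the smooth area form of the horizon sphere $H$, normalized to total area one. Let a graph $G$ divide $H$ into $r\ge2$ cells $f$, each a closed disc. Put $x_f=\mu(f)$ and $b_f=x_fa$. In each cell we place an ordered list of nonzero spins with

$$
\Big|\sum_{p\in f}a_{j_p}-b_f\Big|\le\epsilon ,\tag{3}
$$

where $\epsilon>0$ is fixed. Let $\mathcal H$ be the direct sum of the spaces $V_k$ over all such lists. With a single cell, this would be the ensemble of [3]. For $\epsilon<\sqrt3/4$, concatenating the lists embeds $\mathcal H$ in that ensemble with window $r\epsilon$. We shall see that the subdivision changes the entropy only by $O(1)$.

Let $\Gamma$ be any finite set of simple closed curves in a thin neighbourhood of $G$ that includes the cell boundaries. The curves may cross. An $SU(2)$ lattice connection $U$ on $G$ assigns them classical values $w_\gamma=\operatorname{tr}U(\gamma)$, and we write $w_{\partial f}=2\cos\theta_f$ with $\theta_f\in[0,\pi]$. Define

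$$
C=\sum_{\gamma\in\Gamma}(W_\gamma-w_\gamma)^2,\qquad
\mathcal N=\#\{\text{eigenvalues of }C\text{ on }\mathcal H\text{ below }\eta^2\},\tag{4}
$$

counted with multiplicity. Every unit vector in this spectral subspace satisfies $\|(W_\gamma-w_\gamma)\psi\|<\eta$ for all $\gamma\in\Gamma$. Thus $\log\mathcal N$ is the entropy of $U$ at resolution $\eta$.

The answer involves one function $s$, defined by

$$
\sum_{j\ge1/2}\ \sum_{m=-j}^{j}e^{um-\sigma(u)a_j}=1,\qquad
s(v)=\inf_{u\ge0}\,[\sigma(u)-uv].\tag{5}
$$

As shown below, $s$ is continuous, concave and strictly decreasing on $[0,1]$. It vanishes at $v=1$ and equals $-\infty$ for $v>1$. Near the origin,

$$
s(v)=s_0-\frac{v^2}{2\nu}+O(v^4),\qquad
\nu=\frac{\sum_j(2j+1)a_j^2e^{-s_0a_j}}{3\sum_j(2j+1)a_je^{-s_0a_j}},\tag{6}
$$

where $s_0=\sigma(0)=2\pi\beta_0$ is the constant of [6].

We shall prove four statements. In the first three, the level may depend on the area in any way such that

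$$
\sqrt{a\log^3a}\ll k=O(a).\tag{7}
$$

This includes the level $k\propto a$ of [3]. The letters $K$ and $c$ denote positive constants that may change from line to line, and $\delta>0$ is fixed.

**(I)** *Put $v_f=k\theta_f/(2\pi b_f)$. Suppose that $v_f\le1-\delta$ for all cells and all large $a$. There is a constant $K$ such that, for each small $\eta$ and all sufficiently large $a$,*

$$
\Big|\log\mathcal N-a\sum_fx_f\,s(v_f)\Big|\le K\sqrt\eta\;\frac{k^2}{a}.\tag{8}
$$

*If $k/a$ has a positive limit and $v_f$ is replaced by its limit, then for every $U$*

$$
\lim_{\eta\to0}\limsup_{a\to\infty}\frac{\log\mathcal N}{a}\le\sum_fx_f\,s(v_f).\tag{9}
$$

**(II)** *Let $A$ be a smooth connection with curvature $F^i\mu$, in the basis given by $-i/2$ times the Pauli matrices. Let $U$ be its holonomies on geodesic triangulations of mesh $\lambda\to0$, with angles bounded below. If $k|F|/(4\pi a)\le1-\delta$ everywhere, then $\log\mathcal N$ equals*

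$$
\boxed{\;S[A]=a\int_H s\!\left(\frac{k|F|}{4\pi a}\right)\mu\;}\tag{10}
$$

*up to an error which, divided by $k^2/a$, vanishes in the limits $a\to\infty$, $\eta\to0$, $\lambda\to0$, taken in this order. If $k/a$ has a positive limit, then (10), with that limit inserted in $s$, is an upper bound for every smooth $A$. If $k=o(a)$, then to the same accuracy*

$$
S[A]=s_0a-\frac1{2t}\int_H|F|^2\mu,\qquad t=\frac{16\pi^2\nu a}{k^2}.\tag{11}
$$

**(III)** *For the flat connection $U=1$ and any fixed $\eta>0$,*

$$
\frac{\mathcal N}{\dim\mathcal H}\to1,\qquad \log\mathcal N=s_0a-\frac32\log a+O(1).\tag{12}
$$

**(IV)** *Suppose, instead of (7), that $t$ tends to a finite positive limit. Then the normalized trace over $\mathcal H$ of any polynomial in the $W_\gamma$ tends to its expectation in $SU(2)$ Yang-Mills theory on $H$, with action $\frac1{2t}\int|F|^2\mu$.*

We begin the derivation with the properties of $s$. For $u\ge0$, the sum in (5) is finite and decreasing in $\sigma$ on $\sigma>u$. It tends to zero as $\sigma\to\infty$ and diverges as $\sigma\downarrow u$, because $a_j<j+\frac12$. So $\sigma(u)>u$ is well defined, and it extends to an even analytic function. The numbers $p_u(j,m)=e^{um-\sigma(u)a_j}$ form a probability distribution, for which

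$$
\sigma'=\frac{\langle m\rangle}{\langle a_j\rangle},\qquad
\sigma''=\frac{\langle(m-\sigma'a_j)^2\rangle}{\langle a_j\rangle}>0 .
$$

In particular, $\sigma''(0)=\nu$.

Since $a_j-j>\frac13$, the sum in (5) at $\sigma=u+y$ is at most $e^{-u/3}\sum_j(2j+1)e^{-ya_j}$. Therefore $\sigma(u)-u\to0$ as $u\to\infty$, and $\sigma'$ increases from $0$ to $1$. For $v<1$ the infimum in (5) is attained where $\sigma'(u)=v$, and $s'(v)=-u$. This gives the stated properties of $s$. It also gives $|s'(v)|\le Kv$ on $[0,1-\delta]$ and $s(v)\le s_0-cv^2$ for all $v\ge0$.

Next we separate the cells. Let $M(b,J)$ count the pairs consisting of a list of spins, of area within $\epsilon$ of $b$, and a fusion path for that list from $0$ to $J$. Cutting along the cell boundaries gives

$$
\mathcal N=\sum_{J_1,\dots,J_r}n(J_1,\dots,J_r)\prod_fM(b_f,J_f),\tag{13}
$$

where $n(J_1,\dots,J_r)$ is the number of eigenvalues of $C$ below $\eta^2$ on $V_k(J_1,\dots,J_r)$. We need upper and lower bounds on $M$, and we need to know that $n$ does not always vanish.

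A list with a fusion path is a word in the steps $(j,m)$. If its area is at most $b+\epsilon$ and it ends at $J$, its probability under $p_u$ is at least $e^{uJ-\sigma(u)(b+\epsilon)}$. The probabilities of words of a given length sum to at most one, and only $O(b)$ lengths occur. Optimizing over $u$, we obtain

$$
\log M(b,J)\le(b+\epsilon)\,s\!\left(\frac{J}{b+\epsilon}\right)+O(\log b).\tag{14}
$$

For $J\le(1-\delta)b$, the right side is $b\,s(J/b)+O(\log b)$.

The lower bound must respect the cutoff at $k/2$. Let $b$ be a fixed fraction of $a$, and suppose that $\delta k\le J\le(\frac12-\delta)k$ and $J\le(1-\delta)b$. We claim that

$$
\log M(b,J)\ge b\,s(J/b)-O(\log^3b).\tag{15}
$$

To prove this, put $v=J/b$ and choose $u$ with $\sigma'(u)=v$. Then $u$ is bounded and $\sigma(u)-u$ is bounded away from zero, so $p_u(j,m)\le e^{-cj}$. Set aside an area $Q=O(\log^3b)$, to be fixed below, and let $n_*=(b-Q)/\langle a_j\rangle$. Form a collection containing $\lfloor n_*p_u(j,m)\rfloor$ copies of each step $(j,m)$.

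For $L=\lceil K\log b\rceil$ with $K$ large, only spins $j\le L$ occur, and the higher spins contribute less than one to $n_*\langle a_j\rangle$. There are $O(L^2)$ kinds of step with $j\le L$. So the size $n$, the area $B$ and the total height $Y=\sum m$ of the collection satisfy

$$
0\le n_*-n=O(L^2),\qquad 0\le b-Q-B=O(L^3),\qquad Y=v(b-Q)+O(L^3),\tag{16}
$$

with constants independent of $Q$.

A collection with multiplicities $n_\alpha$ of $T$ kinds has at least $(n+1)^{-T}\prod_\alpha(n/n_\alpha)^{n_\alpha}$ distinct orderings [12]. Here $n_\alpha\le n_*p_u(\alpha)$ and $n\log(n_*/n)\le n_*-n$. The logarithm of the number of orderings is therefore at least

$$
\sigma(u)B-uY-O(L^3)=b\,s(v)-O(\log^3b).
$$

Enough of these orderings stay away from the cutoffs. Let $Y_i$ be the partial sums of the $m$'s in a random ordering, and put $D=L\sqrt{2n\log4n}$. By (7), $D=o(k)$. Hoeffding's inequality for sampling without replacement [13] gives

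$$
\Pr\big(|Y_i-iY/n|>D\big)\le2e^{-D^2/(2nL^2)}=\frac1{2n}.
$$

Hence at least half of the orderings have $|Y_i-iY/n|\le D$ for every $i$. Rotate such a word cyclically so that it starts just after a minimum of $Y_i-iY/n$, as in the cycle lemma [14]. Since $Y>0$, the new partial sums lie in $[0,Y+2D]$. Each word arises from at most $n$ others, so a fraction at least $1/(2n)$ of all orderings stays in this interval.

We now complete each of these words to a fusion path. Any step of spin $j$ is allowed from a height $h$ with $j\le h\le k/2-j$. Start with the step $(L,L)$, and follow it by the word. All heights then lie in $[L,k/2-L]$, so these steps are allowed. Next add the step $(|\Delta|,\Delta)$, where $\Delta=J-L-Y=vQ+O(L^3)$, omitting it if $\Delta=0$. It is allowed because $|\Delta|=o(k)$, and it brings the height to $J$.

This last step uses area at most $|\Delta|+\frac12$. The area still unused is thus at least $\delta Q-O(L^3)$, which tends to infinity if $Q$ is a large enough multiple of $L^3$. Fill it with steps $(1,0)$, of area $\sqrt2$, and pairs $(\frac12,\frac12),(\frac12,-\frac12)$, of area $\sqrt3$. These two areas are incommensurable, so their nonnegative integer combinations come within $\epsilon$ of every large number. The same prefix and suffix serve for all the words, and (15) follows.

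It remains to show that the noncommuting loops in $\Gamma$ can take their classical values together. For this we use a trace formula, which will also give (III) and (IV). Given weights $\omega_f(J)$, put

$$
\mathcal T(X)=\sum_{J_1,\dots,J_r}\prod_f\omega_f(J_f)\operatorname{Tr}_{V_k(J_1,\dots,J_r)}X,\qquad
z_f(l)=\sum_J\omega_f(J)\frac{S_{Jl}}{S_{0l}} .
$$

Disjoint curves $\gamma_1,\dots,\gamma_q$ cut the sphere into $q+1$ regions $R$. Let $e_R$ be the number of curves bounding $R$, and write $f\in R$ when $R$ contains the punctures of $f$. Factorize along the curves and apply (2) in each region. The sum over the spin carried by a curve is

$$
\sum_JS_{Jl}S_{Jl'}\,2\cos\vartheta_J ,
$$

which is $1$ if $|l-l'|=\frac12$ and $0$ otherwise. Since $\sum_R(2-e_R)=2$, we find

$$
\mathcal T(W_{\gamma_1}\cdots W_{\gamma_q})=S_{00}^2\,{\sum_{(l_R)}}'\ \prod_R\Big[d_{l_R}^{\,2-e_R}\prod_{f\in R}z_f(l_R)\Big],\qquad d_l=\frac{S_{0l}}{S_{00}} .\tag{17}
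$$

The prime means that the labels of adjacent regions differ by $\frac12$.

The classical counterpart of (17) is the character expansion of two-dimensional lattice gauge theory [15]. With Haar measure $dU$ on the edges of $G$ and $SU(2)$ characters $\chi_l$, it reads

$$
\int dU\prod_f\Big[\sum_l(2l+1)z_f(l)\chi_l(U_{\partial f})\Big]\prod_i\operatorname{tr}U(\gamma_i)
={\sum_{(l_R)}}'\ \prod_R\Big[(2l_R+1)^{2-e_R}\prod_{f\in R}z_f(l_R)\Big].\tag{18}
$$

Choose first the positive weights $\omega_f(J)=S_{00}S_{0J}$, for which $z_f(l)=\delta_{l0}$. Then (17) has a bounded number of terms, and $d_l\to2l+1$ as $k\to\infty$. So $\mathcal T(X)/\mathcal T(1)$ tends to the Haar integral of the classical function corresponding to $X$. By the skein relations this holds for every polynomial $X$ in the Wilson loops, including those with crossings.

The operators $C$ and $W_{\partial f}$ commute and are uniformly bounded. Convergence of their moments therefore implies that their joint spectral measure converges weakly to the classical distribution. Now the open set of lattice connections $U'$ with

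$$
\sum_{\gamma\in\Gamma}\big(\operatorname{tr}U'(\gamma)-w_\gamma\big)^2<\eta^2
$$

contains $U$, so it has positive Haar measure. Each cell holonomy is Haar distributed. The set therefore keeps positive measure if we also require all cell angles to lie in $(\delta',\pi-\delta')$, for some small $\delta'>0$. It follows that, for all large $k$, there is a sector with $n(J_1,\dots,J_r)\ge1$ and $\delta'<\vartheta_{J_f}<\pi-\delta'$ for every $f$.

We can now prove (I). Any sector contributing to (13) has $|2\cos\vartheta_{J_f}-2\cos\theta_f|<\eta$, and hence $|\vartheta_{J_f}-\theta_f|\le\frac\pi2\sqrt\eta$. For large $k$ this gives

$$
|J_f/b_f-v_f|\le K\sqrt\eta\,k/a .
$$

Under the hypothesis of (8), the bound $|s'(v)|\le Kv$ then shows that $b_fs(J_f/b_f)$ differs from $b_fs(v_f)$ by at most $K\sqrt\eta\,k^2/a$.

For the upper bound, use (14) and $\sum n(J_1,\dots,J_r)\le(k+1)^{2r}$. For the lower bound, keep only the sector just constructed and use (15). The logarithmic errors are $o(k^2/a)$ by (7), which proves (8). The same upper bound, with the monotonicity and left continuity of $s$, proves (9).

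For (II), choose a point $y_f$ in each triangle. The expansion of a small holonomy gives $\theta_f=\frac12|F(y_f)|x_f+O(\lambda^3)$, while $x_f\ge c\lambda^2$. Therefore

$$
v_f=\frac{k|F(y_f)|}{4\pi a}+O(\lambda k/a).
$$

The sum in (8) is thus a Riemann sum for (10), with error $O(\lambda k^2/a)$. Equation (11) then follows from (6). For the general upper bound, suppose first that the limit of $k|F|/(4\pi a)$ is at most one everywhere. Then (9) and the uniform continuity of $s$ on $[0,1]$ give the claim. Otherwise some $v_f$ exceeds one on every fine triangulation, and there are no states at all for small $\eta$.

For (III) and (IV), take $\omega_f(J)=M(b_f,J)$, so that $\mathcal T$ is the trace over $\mathcal H$. The map $J\mapsto S_{Jl}/S_{0l}$ is a character of the fusion rules. Hence $z_f(l)=Z_{b_f}(\vartheta_l)$, where

$$
Z_b(\vartheta)=\sum_{\text{lists}}\prod_p\frac{\sin((2j_p+1)\vartheta)}{\sin\vartheta}
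$$

and the lists have area within $\epsilon$ of $b$.

Draw independent spins with probabilities $(2j+1)e^{-s_0a_j}$. Let $B_n$ be the area of the first $n$ of them, and let $\bar a$ be the mean of $a_j$. Then

$$
e^{-s_0b}Z_b(\vartheta)=\mathbb E\sum_ng(B_n-b)\prod_{p\le n}\phi_{j_p}(\vartheta),\qquad g(y)=e^{s_0y}\,\mathbf 1_{|y|\le\epsilon}.\tag{19}
$$

Here $\phi_j(\vartheta)$ is the average of $\cos2m\vartheta$ over $m=-j,\dots,j$ for $j\le k/2$, and is zero for larger $j$. The sum in (19) has a bounded number of nonzero terms. We claim that, uniformly for bounded $\xi$,

$$
e^{-s_0b}Z_b(\xi/\sqrt b)\to c_\epsilon e^{-2\nu\xi^2},\qquad
e^{-s_0b}Z_b(\pi-\xi/\sqrt b)\to0,\qquad
c_\epsilon=\frac{2\sinh s_0\epsilon}{s_0\bar a}.\tag{20}
$$

Indeed, $\phi_j=1-\frac23a_j^2\vartheta^2+O(a_j^4\vartheta^4)$. For the contributing values of $n$, the strong law of large numbers gives $b^{-1}\sum_{p\le n}a_{j_p}^2\to3\nu$ and keeps $b^{-1}\sum_{p\le n}a_{j_p}^4$ bounded. The largest spin is almost surely $O(\log b)=o(k)$. By bounded convergence, the product in (19) may be replaced by $e^{-2\nu\xi^2}$. The area steps are not all multiples of one number, so the key renewal theorem [16] gives $\mathbb E\sum_ng(B_n-b)\to\bar a^{-1}\int g=c_\epsilon$. This is the first limit.

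At $\pi-\vartheta$ the product acquires the sign $(-1)^{2\sum_pj_p}$. The times at which this sign is positive form a renewal process with mean spacing two. Its area increments have mean $2\bar a$, and they include the incommensurable values $\sqrt2$ and $\sqrt3$. These times therefore contribute $c_\epsilon/2$, and the remaining times cancel them. This is the second limit.

We also need a uniform bound. By Chernoff's inequality, except with probability $e^{-cb}$, the first $\lfloor b/(2\bar a)\rfloor$ spins have total area below $b-\epsilon$ and include at least $cb$ spins $\frac12$. Since $|\phi_j|\le1$ and $\phi_{1/2}=\cos\vartheta$,

$$
|Z_b(\vartheta)|\le Ke^{s_0b}\big(|\cos\vartheta|^{cb}+e^{-cb}\big).\tag{21}
$$

Under (7), the formula $\dim\mathcal H=\sum_lS_{0l}^2\prod_fZ_{b_f}(\vartheta_l)$ is a Riemann sum in $\sqrt a\,\vartheta_l$. Equations (20) and (21) give

$$
\dim\mathcal H\sim c_\epsilon^r\,e^{s_0a}\,\frac2\pi\int_0^\infty\vartheta^2e^{-2\nu a\vartheta^2}d\vartheta
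=\frac{c_\epsilon^r\,e^{s_0a}}{2\sqrt\pi\,(2\nu a)^{3/2}} .
$$

So the subdivided ensemble has the entropy (1), as promised.

The spin carried by any simple curve is at most $\sum_fJ_f$. Thus for $U=1$ there is a $c>0$ such that $C<\eta^2$ on every sector with all $J_f\le ck$. By (14) and $s(v)\le s_0-cv^2$, the other sectors have total dimension at most $\exp(s_0a-c'k^2/a+O(\log a))$ for some $c'>0$. This is negligible by (7), which proves (III).

In the regime of (IV), equation (20) gives, for fixed $l$,

$$
\frac{z_f(l)}{c_\epsilon e^{s_0b_f}}\to e^{-tx_f/8}\,e^{-tx_fl(l+1)/2},\qquad
\frac{z_f(k/2-l)}{e^{s_0b_f}}\to0 .
$$

These limits may be taken term by term in (17). To see this, put $\tilde l=\min(2l+1,k+1-2l)$. Then $1\le d_l\le\tilde l$, all labels in a term differ by at most $q/2$, and the first term of (21) decays like $e^{-c\tilde l^2}$. The second term of (21) is exponentially small in $a$ and is multiplied only by powers of $k$.

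After division by $\mathcal T(1)$, the limit is (18), normalized, with $z_f(l)=e^{-tx_fl(l+1)/2}$. This is the heat kernel formula that defines Yang-Mills theory on the sphere [15]. The skein relations extend the conclusion to crossing curves, and (IV) follows.

We now apply these results to the classical horizon. In [3,4] the level is the number for which the boundary condition, for $\beta\neq1$, takes the form

$$
\frac{k}{4\pi}F^i\mu=\pm\frac{\Sigma^i}{8\pi\beta\ell_p^2}.\tag{22}
$$

Here $\Sigma^i$ is the flux two-form, whose norm is the area element. This choice of level is what makes an edge of spin $j$ create a puncture of spin $j$. Taking norms gives $k|F|/(4\pi a)=1$ at every point.¹ Since $s(1)=0$, statement (II) implies that the classical connection satisfies

$$
\limsup_{\lambda\to0}\ \lim_{\eta\to0}\ \limsup_{a\to\infty}\ \frac{\log\mathcal N}{a}\le0 .\tag{23}
$$

Mixed states do no better. If $\operatorname{Tr}\rho C\le\eta^4$, then $\rho$ has weight at most $\eta^2$ outside the subspace counted by $\mathcal N$. Its von Neumann entropy is then at most $\log\mathcal N+\eta^2\log\dim\mathcal H+\log2$.

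Several comments on these results are in order.

Equation (1) is correct as a count of CS states. By (III), however, almost all of these states are macroscopically flat, and by (23) its leading term cannot be attributed to states peaked on the classical connection. The reason is that area adds the lengths of the spins, whereas a Wilson loop sees their vector sum. The classical equality of flux and area forces local alignment, which leaves no extensive entropy. This conclusion applies to any $SU(2)$ formulation with the boundary condition (22) and $k\propto a$.

Formula (10) also shows what would restore an area law for the classical connection. Keep that connection fixed, and suppose that the level is only a fraction $v<1$ of the value in (22). The entropy is then $s(v)\,a_H/(8\pi\beta\ell_p^2)$, and the Bekenstein-Hawking coefficient requires $\beta=s(v)/2\pi$. The usual value $\beta_0$ returns only as $v\to0$. Such a change would renormalize the relation between flux and curvature, and we have not derived it from the bulk theory.

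Several ingredients come from earlier work. The generating function in (5) appears in counts at fixed total spin projection, and a related picture underlies the polymer model of the horizon [17]. The smallness of the coarse-grained spin of a typical intertwiner was studied in [18]. Formula (17) is a special case of the shadow state sum, and the link between CS theory and two-dimensional gauge theory is well known [15,19]. The convergence of skein traces to classical integrals goes back to [20]. The quadratic cost in (11) is the large deviation rate found by Lévy and Norris for the Yang-Mills measure [21]. What is new here, to our knowledge, is the entropy (10) of an arbitrary horizon connection, the emergence of the Yang-Mills measure from the black hole ensemble, and the consequences (12) and (23).

The round metric was never used, so the results hold for any smooth distribution of area on $H$. They rest on the same physical assumptions as [3]: punctures are ordered, and each surface state extends to a solution of the bulk constraints. The graph $G$ is a reference structure on the same footing as that ordering. For curved connections we have determined the leading entropy but not its logarithmic correction, and where the curvature saturates the bound $k|F|\le4\pi a$ we have proved only the upper estimate.

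---

¹ In the normalization of [3], $|F|=\pi|1-\beta^2|$ and $k=4a/|1-\beta^2|$. In that of [4], $|F|=2\pi|1-\beta^2|$ and $k=2a/|1-\beta^2|$. Both give $k|F|=4\pi a$. Rounding $k$ to an integer does not affect the limits.

**References**

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973); S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] A. Ashtekar, J. Baez and K. Krasnov, Adv. Theor. Math. Phys. **4**, 1 (2000).

[3] J. Engle, K. Noui and A. Perez, arXiv:0905.3168.

[4] J. Engle, K. Noui, A. Perez and D. Pranzetti, arXiv:1006.0634.

[5] R. K. Kaul and P. Majumdar, arXiv:gr-qc/0002040.

[6] I. Agulló, J. F. Barbero G., E. F. Borja, J. Díaz-Polo and E. J. S. Villaseñor, arXiv:0906.4529.

[7] J. Engle, K. Noui, A. Perez and D. Pranzetti, arXiv:1103.2723; P. Mitra, arXiv:1107.4605.

[8] A. Perez and D. Pranzetti, arXiv:1011.2961.

[9] E. Frodden, A. Perez, D. Pranzetti and C. Röken, arXiv:1212.5166; P. Nanda, arXiv:2603.19763.

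[10] E. Witten, Commun. Math. Phys. **121**, 351 (1989); C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, Topology **34**, 883 (1995); J. Marché and T. Paul, arXiv:1108.0629, Sec. 2.

[11] D. Bullock, Comment. Math. Helv. **72**, 521 (1997); J. H. Przytycki and A. S. Sikora, Topology **39**, 115 (2000).

[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Theorem 11.1.3.

[13] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963), Theorems 2 and 4.

[14] A. Dvoretzky and T. Motzkin, Duke Math. J. **14**, 305 (1947).

[15] A. A. Migdal, Sov. Phys. JETP **42**, 413 (1975); B. Rusakov, Mod. Phys. Lett. A **5**, 693 (1990); E. Witten, Commun. Math. Phys. **141**, 153 (1991).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Ch. XI.

[17] P. Mitra, arXiv:0705.3741; E. Bianchi, arXiv:1011.5628.

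[18] E. R. Livine and D. R. Terno, arXiv:gr-qc/0508085.

[19] V. G. Turaev, *Quantum Invariants of Knots and 3-Manifolds* (de Gruyter, 1994); M. Blau and G. Thompson, Nucl. Phys. B **408**, 345 (1993).

[20] D. Bullock, C. Frohman and J. Kania-Bartoszyńska, arXiv:math/0005218; J. Marché and M. Narimannejad, arXiv:math/0604533.

[21] T. Lévy and J. R. Norris, Commun. Math. Phys. **261**, 405 (2006).
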